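\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage{times}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\C{\mathbf{C}}
\def\I{\mathbf{I}}
\def\a{\alpha}
\def\b{\beta}
\def\g{\gamma}
\def\G{\varGamma}
\def\D{\varDelta}
\def\imp{\Rightarrow}
\def\join{{\textstyle\bigvee}}
\def\meet{{\textstyle\bigwedge}}
\def\sub{\subseteq}
\def\wt#1{\|#1\|}
\def\PI{\mathbf{\Pi}^0_3}

\title{Representations of Tangled Closure Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldblatt and Hodkinson proved that every finite tangled closure algebra embeds into the algebra of subsets of any zero-dimensional metric space without isolated points, and that some countable ones embed into no complete algebra. We show that this is the only obstruction: a countable tangled closure algebra with any complete extension embeds into the algebra of every such space. For arbitrary metric spaces without isolated points we extend their embedding theorems from finite quasi-orders to countable ones. In every cardinality, having a spatial representation is shown to be equivalent to having a $\sigma$-complete extension, and to the existence of a winning strategy in a game played on the algebra. We then determine the exact complexity of this property for countable algebras. It is complete for the class $\Game\PI$, so is neither analytic nor co-analytic.
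\end{abstract}

\emph{Keywords}: closure algebra, tangled closure, spatial representation, zero-dimensional, dense-in-itself, dissectable, infinite game, game quantifier.

\section{Introduction}

McKinsey and Tarski \cite{MT} showed that the subsets of a single space, such as the rational line or the Cantor space, can reproduce the structure of every finite closure algebra. Goldblatt and Hodkinson \cite{GH} carried this over to algebras with an operation $\C^t$ of \emph{tangled closure}. Spatially, $\C^t\G$ is the union of all subspaces that meet each of the finitely many sets in $\G$ densely. The operation comes from work of Dawar and Otto \cite{DO} in finite model theory, and was given its name and its topological reading by Fern\'andez-Duque \cite{FD}.

The embedding theorems of \cite{GH} concern dissectable algebras, whose principal examples come from metric spaces $X$ that are dense-in-themselves, i.e.\ have no isolated points. For these they say that each finite tangled closure algebra embeds into the powerset algebra of an open subspace of $X$, and into that of $X$ itself when $X$ is zero-dimensional. Finiteness cannot simply be dropped, because the same paper constructs a countable algebra that is not \emph{completable}: it embeds into no complete tangled closure algebra. That leaves the questions of which infinite algebras have spatial representations, and which spaces are needed to provide them.

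Much is known in the absence of tangled closure. Kremer \cite{Kr} proved the modal logic S4 strongly complete over every dense-in-itself metric space, by way of the closure algebra of the infinite binary tree. Bezhanishvili, Gabelaia and Lucero-Bryan \cite{BGL} realised every normal extension of S4 by an algebra of subsets of the rationals, and by one of subsets of the Cantor space. Goldblatt and Hodkinson \cite{GH0} proved strong completeness of S4 with the universal modality over every zero-dimensional dense-in-itself metric space, which amounts to embedding all countable closure algebras into the algebra of such a space. The tangled logic S4$t$ is also strongly complete over dense-in-themselves metric spaces \cite{GHs}. But that result concerns truth at a single point, whereas an embedding requires infinitely many equations to hold throughout the space. When the universal modality is added to express this, compactness fails \cite[Theorem 3.1]{GH0}.

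Our main result (Theorem \ref{thm:main}) is that the algebra of a zero-dimensional dense-in-itself metric space contains a copy of \emph{every countable completable tangled closure algebra}. Since powerset algebras are complete, this determines their countable subalgebras exactly. It includes both the finite embedding theorem for these spaces and the embedding theorem for countable closure algebras. For an arbitrary dense-in-itself metric space we show that the theorems of \cite{GH} hold for the full powerset algebra of any countable quasi-order (Theorem \ref{thm:quasi}). The main result itself does not extend to the real line, or to all complete totally disconnected dissectable algebras, as we show in Section \ref{sec:dissect}.

Behind the main result is a characterisation of completability by an infinite game, valid in all cardinalities (Theorem \ref{thm:game}). It implies that every $\sigma$-complete tangled closure algebra has a spatial representation, and that an algebra has one as soon as all its countable subalgebras do. The use of games to describe representability follows a tradition in algebraic logic that is set out in \cite{HH}.

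One might hope for a simpler criterion. Santocanale \cite{Sa} had earlier found non-completable algebras with fixed point operations, and for the algebras of provability logic Shamkanov \cite{Sh1,Sh2} showed that a single well-foundedness condition is enough to secure a topological representation. In the last section we prove that nothing of this kind works for tangled closure. Deciding whether a countable algebra is completable is exactly as hard as deciding the winner of an arbitrary $\PI$ game on the natural numbers.

\section{Untangled Sets}

We work in ZFC. All spaces are non-empty, and all Boolean algebras have $0\ne1$. We write $a-b$ for $a\land-b$. A \emph{closure algebra} is a Boolean algebra with an operation $\C$ satisfying $\C(a\lor b)=\C a\lor\C b$, $\C0=0$ and $a\leq\C a=\C\C a$. Its interior operation is $\I a=-\C{-a}$, and the fixed points of $\C$ and $\I$ are its \emph{closed} and \emph{open} elements. We make frequent use of the inequality
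\begin{equation}\label{open}
u\land\C a\leq\C(u\land a)\qquad\text{for open }u.
\end{equation}

Following \cite{GH}, a \emph{tangled closure algebra} is a Boolean algebra $A$ with an operation $\C^t$ from its finite non-empty subsets to its elements, such that $\C a=\C^t\{a\}$ makes $A$ a closure algebra and the following hold, where $a\imp b$ is $-a\lor b$.
\begin{description}
\item[Fix:] $\C^t\G\leq\meet_{\g\in\G}\C(\g\land\C^t\G)$,
\item[Ind:] $\I\big(a\imp\meet_{\g\in\G}\C(\g\land a)\big)\land a\leq\C^t\G$.
\end{description}
Unless qualified, `subalgebra' and `embedding' refer to all the operations, including $\C^t$. The words `complete' and `$\sigma$-complete' refer to the Boolean order.

An element $a$ is a \emph{post-fixed point for} $\G$ if $a\leq\C(\g\land a)$ for all $\g\in\G$. We take three facts from \cite[Section 2]{GH}: $\C^t\G$ is the greatest post-fixed point for $\G$; it is closed; and a complete closure algebra has exactly one expansion to a tangled closure algebra. So the subsets of a topological space $X$ form a tangled closure algebra, denoted $A_X$. If $U\sub X$ is open and non-empty, then $A_U$ is the \emph{relativisation} of $A_X$ to $U$, with tangled closure $\G\mapsto U\cap\C^t\G$ \cite[Theorem 3.3]{GH}.

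A quasi-ordered set $(S,R)$ is regarded as a space whose open sets are the up-sets, so that $\C a=R^{-1}(a)$. Here $x\in\C^t\G$ iff some \emph{endless path} $x=x_0Rx_1Rx_2\cdots$ has infinitely many terms in each member of $\G$ \cite[Example 2.5]{GH}.

Call a finite non-empty set $\D$ \emph{untangled} if $\C^t\D=0$, i.e.\ if $0$ is its only post-fixed point. Since $\meet\D$ is always a post-fixed point for $\D$, an untangled set has meet $0$. These sets provide our test for preservation of $\C^t$.

\begin{lemma}\label{lem:test}
Let $A$ and $B$ be tangled closure algebras, and $h:A\to B$ a Boolean homomorphism preserving $\C$. If $h$ takes untangled sets to untangled sets, then it preserves $\C^t$.
\end{lemma}

\begin{proof}
Given $\G$, put $c=\C^t\G$ and $\D=\{\g-c:\g\in\G\}$. A post-fixed point $a$ for $\D$ is also one for $\G$, so $a\leq c$, and hence $a\leq\C((\g-c)\land a)=0$. Thus $\D$ is untangled, and so is $h\D$.

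Now $hc$ is a post-fixed point for $h\G$, so $hc\leq\C^th\G$. Let $e=\C^th\G-hc$. As $-hc$ is open, Fix and \eqref{open} give
$$
e\leq\C(h\g\land e)=\C(h(\g-c)\land e)
$$
for all $\g\in\G$. So $e$ is a post-fixed point for $h\D$, and $e=0$.
\end{proof}

\section{Games, Complete Extensions, Spaces}

With a tangled closure algebra $A$ we associate a game $G(A)$ between two players, $\forall$ and $\exists$. In round $n<\omega$:
\begin{itemize}
\item $\forall$ chooses a finite Boolean subalgebra $F_n$ of $A$ and a non-zero $b_n\in F_n$. If $n>0$, he must ensure that $F_{n-1}\sub F_n$ and $a_{n-1}\leq\C b_n$.
\item $\exists$ replies with an atom $a_n$ of $F_n$ such that $a_n\leq b_n$.
\end{itemize}
Each player always has a legal move. An element of $\bigcup_nF_n$ is \emph{recurrent} in the play if it is above $a_n$ for infinitely many $n$. The play is won by $\forall$ if some finite set of recurrent elements is untangled, and otherwise by $\exists$.

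A \emph{position} is an initial part $p$ of a play, consisting of a finite positive number of complete rounds. Its last algebra and atom are denoted $F_p$ and $a_p$. We write $p\preceq q$ if $q$ extends $p$, and call $q$ a \emph{child} of $p$ if it does so by one round. When a strategy for either player has been fixed, we consider only the positions that conform to it.

\begin{lemma}\label{lem:det}
One of the players has a winning strategy in $G(A)$.
\end{lemma}

\begin{proof}
As each $F_m$ has finitely many subsets, $\forall$ wins a play iff
\begin{equation}\label{win}
\exists m\ \forall k\ \big(\text{for some untangled $\D\sub F_m$, each $\delta\in\D$ is above some $a_n$ with $n\geq k$}\big).
\end{equation}
The condition in brackets defines an open set of plays, so \eqref{win} defines a Borel set. By Martin's theorem, Borel games with an arbitrary set of moves are determined \cite[Theorem 20.5]{Ke}.
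\end{proof}

\begin{lemma}\label{lem:sigma}
If $A$ is a subalgebra of a $\sigma$-complete tangled closure algebra $B$, then $\forall$ has no winning strategy in $G(A)$.
\end{lemma}

\begin{proof}
Fix a strategy for $\forall$. There are only countably many positions, since $\exists$ has finitely many options in each round. Call a pair $(p,u)$ \emph{live} if $p$ is a position, $u$ is an open element of $B$, and $a_p\land u\neq0$. For such a pair put
$$
T(p,u)=\{r\succeq p: a_{r'}\land u\ne0\text{ whenever }p\preceq r'\preceq r\}.
$$
A \emph{refinement} of $(p,u)$ is a live pair $(q,v)$ with $q\in T(p,u)$ and $v\leq u$. Then $T(q,v)\sub T(p,u)$, so refinement is transitive. We claim that any live pair $(p,u)$ has
\begin{enumerate}[(i)]
\item a refinement $(q,u)$ in which $q$ is a child of $p$; and
\item for each untangled $\D\sub A$, a refinement $(q,v)$ such that, for some $\delta\in\D$, no $r\in T(q,v)$ has $a_r\leq\delta$.
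\end{enumerate}
For (i), let $b$ be the element that $\forall$ plays next after $p$. By \eqref{open}, $0\neq a_p\land u\leq\C(b\land u)$, so $b\land u\ne0$. But $b$ is the join of the $a_q$ for $q$ a child of $p$.

For (ii), form in $B$ the countable join
$$
e=\join\{a_r\land u:r\in T(p,u)\}.
$$
This is non-zero, and $\D$ is untangled in $B$, so there is a $\delta\in\D$ with $e\not\leq\C(\delta\land e)$. The open element $v=u-\C(\delta\land e)$ then has $e\land v\ne0$. Hence $a_q\land v\ne0$ for some $q\in T(p,u)$, and $(q,v)$ refines $(p,u)$. If $r\in T(p,u)$ and $a_r\leq\delta$, then $a_r\land u\leq\delta\land e$, so $a_r\land v=0$ and $r\notin T(q,v)$. This proves (ii).

Start with any position $p_0$ and $u_0=1$. Obtain $(p_{k+1},u_{k+1})$ from $(p_k,u_k)$ by applying (ii) in turn to each of the finitely many untangled subsets of $F_{p_k}$, and then applying (i). The $p_k$ determine a play, all of whose positions from $p_k$ onwards lie in $T(p_k,u_k)$. An untangled subset of $\bigcup_nF_n$ is included in some $F_{p_k}$, so by (ii) it has a member that is not recurrent. Thus $\forall$ loses this play.
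\end{proof}

A strategy for $\exists$ makes only finitely many decisions at a time. The next lemma turns each of its positions into a complete description of a point.

\begin{lemma}\label{lem:ultra}
Fix a strategy for $\exists$. For each position $p$ there is an ultrafilter $x_p$ of $A$ containing $a_p$, such that whenever $\C b\in x_p$ and $F\sub A$ is finite, some child $q$ of $p$ has $a_q\leq b$ and $F\sub F_q$.
\end{lemma}

\begin{proof}
Let $J$ be the set of those $b\in A$ for which there is a finite $F(b)\sub A$ such that no child $q$ of $p$ has both $a_q\leq b$ and $F(b)\sub F_q$. Any ultrafilter including $\{a_p\}\cup\{-\C b:b\in J\}$ will do. If there is none, then $a_p\leq\C(c_1\lor\cdots\lor c_k)$ for some $c_1,\dots,c_k\in J$. So after $p$, player $\forall$ may choose the element $c_1\lor\cdots\lor c_k$, along with the Boolean subalgebra generated by $F_p$, the $c_i$ and the $F(c_i)$. The reply of $\exists$ is an atom of this algebra, so lies below some $c_i$. That contradicts the choice of $F(c_i)$.
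\end{proof}

Since $a_p$ is an atom of $F_p$, these ultrafilters satisfy
\begin{equation}\label{decide}
a\in x_p\quad\text{iff}\quad a_p\leq a,\qquad\text{for all }a\in F_p.
\end{equation}
We will topologise the positions by means of a filter on the children of each one. Topologies of this sort on trees are familiar in modal logic (see \cite{BBLM}).

\begin{theorem}\label{thm:game}
For any tangled closure algebra $A$, the following are equivalent.
\begin{enumerate}[\rm(1)]
\item $A$ is completable.
\item $A$ embeds into a $\sigma$-complete tangled closure algebra.
\item $\exists$ has a winning strategy in $G(A)$.
\item $A$ embeds into $A_S$ for some topological space $S$.
\item Every countable subalgebra of $A$ is completable.
\end{enumerate}
\end{theorem}

\begin{proof}
It is immediate that (4) implies (1), and that (1) implies (2) and (5). Lemmas \ref{lem:det} and \ref{lem:sigma} show that (2) implies (3).

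If (3) fails, then $\forall$ has a winning strategy. It has countably many positions, so all the elements occurring in them lie in a countable subalgebra $A'$ of $A$. The same strategy wins $G(A')$, so $A'$ is not completable, by Lemma \ref{lem:sigma}. Hence (5) implies (3).

It remains to derive (4) from (3). Let $S$ be the set of positions of a winning strategy for $\exists$, take the ultrafilters of Lemma \ref{lem:ultra}, and put $ha=\{p\in S:a\in x_p\}$. This defines a Boolean homomorphism, which is injective because $\forall$ can begin with any non-zero element. Declare $U\sub S$ to be open if for each $p\in U$ there are an open $u\in x_p$ and a finite $F\sub A$ such that
\begin{equation}\label{nbhd}
\{q: q\text{ is a child of }p,\ u\in x_q,\ F\sub F_q\}\sub U.
\end{equation}
This is a topology, and $hu$ is open in it for every open $u\in A$. So $h\C a$ is a closed superset of $ha$. Conversely, suppose $p\in h\C a$, and let $U$ be an open neighbourhood of $p$, with $u$ and $F$ as in \eqref{nbhd}. Then $\C(u\land a)\in x_p$ by \eqref{open}, so some child $q$ of $p$ has $a_q\leq u\land a$ and $F\sub F_q$. This $q$ is in $U\cap ha$. Hence $h\C a=\C ha$.

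To apply Lemma \ref{lem:test}, suppose that $\D\sub A$ is untangled while $h\D$ has a non-empty post-fixed point $Y$. Let $\delta_0,\delta_1,\dots$ list $\D$ with each member occurring infinitely often. For each $p\in S$ the set
$$
V_p=\{p\}\cup\{q\succeq p:\D\sub F_q\}
$$
is open. So we can choose $p_0\in Y$ and then, inductively, $p_{i+1}\in V_{p_i}\cap Y\cap h\delta_i$. As $\meet\D=0$, the sequence $p_0\preceq p_1\preceq\cdots$ is not eventually constant. It therefore determines a play conforming to the strategy, and $\D\sub F_{p_i}$ for all large $i$. By \eqref{decide} every member of $\D$ is recurrent, so $\exists$ loses this play, a contradiction.
\end{proof}

\section{Metric Spaces}

Let $\omega^{<\omega}$ be the tree of finite sequences of natural numbers, ordered by the extension relation $\preceq$. We write $|s|$ for the length of $s$, and $sn$ for the result of appending $n$ to $s$. A \emph{branch} is a member $\b$ of $\omega^\omega$, and $\b|n$ is its initial segment of length $n$. The \emph{weight} $\wt s$ is $|s|$ plus the sum of the entries of $s$.

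An \emph{unravelling} of a tangled closure algebra $A$ is a family $\{x_s:s\in\omega^{<\omega}\}$ of ultrafilters of $A$ with the following properties.
\begin{description}
\item[U1:] Each non-zero element belongs to some $x_s$.
\item[U2:] If $\C a\in x_s$, then $a\in x_{sn}$ for infinitely many $n$.
\item[U3:] For each open $u$ there is a $k<\omega$ such that $u\in x_s$ implies $u\in x_{sn}$ whenever $\wt{sn}>k$.
\item[U4:] For each branch $\b$ and each untangled $\D$, some member of $\D$ belongs to $x_{\b|n}$ for only finitely many $n$.
\end{description}
It is \emph{monotone} if U3 always holds with $k=0$.

\begin{lemma}\label{lem:unravel}
Every countable completable tangled closure algebra has an unravelling.
\end{lemma}

\begin{proof}
Write the algebra $A$ as the union of finite Boolean subalgebras $\{0,1\}=E_0\sub E_1\sub\cdots$. By Theorem \ref{thm:game} we can fix a winning strategy for $\exists$, with ultrafilters $x_p$ as in Lemma \ref{lem:ultra}. We will assign a position $p(s)$ to each node $s$, and put $x_s=x_{p(s)}$.

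First we select a finitely branching subtree of nodes, called \emph{seeds}, and label each seed $s$ with an atom $e_s$ of $E_{|s|}$. The empty sequence is a seed with label $1$. If $s$ is a seed and $m$ atoms of $E_{|s|+1}$ lie below $e_s$, then the nodes $sn$ with $n<m$ are seeds, labelled by those atoms. For a seed $s$, let $p(s)$ be the one-round position in which $\forall$ has chosen $E_{|s|}$ and $e_s$. Necessarily $a_{p(s)}=e_s$.

The other positions are defined recursively. Given $p(s)$, let $c_0,c_1,\dots$ list the set $\{c:\C c\in x_s\}$ with each member occurring infinitely often. If $sn$ is not a seed, let $v$ be the meet of the open members of $x_s\cap E_{\wt{sn}}$. Then $\C(v\land c_n)\in x_s$ by \eqref{open}, so we can choose a child $p(sn)$ of $p(s)$ with
\begin{equation}\label{step}
a_{p(sn)}\leq v\land c_n\quad\text{and}\quad E_{\wt{sn}}\sub F_{p(sn)}.
\end{equation}

U1 holds because every atom of every $E_j$ labels a seed. U2 holds by \eqref{step}, since only finitely many of the nodes $sn$ are seeds. For U3, let $u\in E_j$ be open, and take $k\geq j$ at least as large as the weight of every seed of length at most $j$. Suppose $u\in x_s$ and $\wt{sn}>k$. If $sn$ is not a seed, then $u\in x_{sn}$ by \eqref{step}. If it is a seed, then $|s|\geq j$, so $e_{sn}\leq e_s\leq u$ by \eqref{decide}, and again $u\in x_{sn}$.

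For U4, suppose first that every $\b|n$ is a seed, and let $\D\sub E_j$. As $\meet\D=0$, some $\delta\in\D$ is disjoint from $e_{\b|j}$, and so is not in $x_{\b|n}$ for any $n\geq j$. Otherwise there is a last seed on $\b$. From there on, the $p(\b|n)$ are the successive positions of a play won by $\exists$, whose algebras exhaust $A$ by \eqref{step}. Some member of $\D$ is not recurrent in that play, and by \eqref{decide} it belongs to $x_{\b|n}$ for only finitely many $n$.
\end{proof}

To transfer an unravelling to a space we need a dissection into infinitely many pieces. The next lemma is a variant of those in \cite{MT,GHs,GH0}, and uses maximal sparse sets as in \cite{GH0}. By \emph{zero-dimensional} we mean only that the clopen sets form a base. Separability is not assumed.

\begin{lemma}\label{lem:dissect}
Let $(X,d)$ be a dense-in-itself metric space and $\varepsilon>0$. Then $X$ can be partitioned into a non-empty set $Z$ and non-empty open sets $U_n$ $(n<\omega)$ such that
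\begin{enumerate}[\rm(1)]
\item $d(y,Z)\leq\varepsilon$ for all $y\in X$; and
\item $d(z,U_n)\leq2^{-n}$ for all $z\in Z$ and $n<\omega$.
\end{enumerate}
If $X$ is zero-dimensional, the $U_n$ can be taken to be clopen.
\end{lemma}

\begin{proof}
An \emph{$r$-net} of a non-empty open set $W$ is a maximal subset of $W$ whose distinct points are at least $r$ apart. For $r>0$ such a set is closed, and has empty interior because $X$ has no isolated points. Each point of $W$ is within $r$ of it.

Let $D$ be an $\varepsilon$-net of $X$. We choose non-empty regular open sets $U_n$ inductively, in such a way that $D,\C U_0,\C U_1,\dots$ are pairwise disjoint and each of the open sets
$$
W_n=X-(D\cup\C U_0\cup\cdots\cup\C U_{n-1})
$$
is non-empty. Given $W_n$, take a $2^{-n}$-net $N_n$ of it and a point $w\in W_n-N_n$. For each $y\in N_n$ choose a regular open neighbourhood $B_y$, inside the ball of radius $2^{-n}/3$ about $y$, with $\C B_y\sub W_n-\{w\}$. If $X$ is zero-dimensional, choose it clopen. Let $U_n$ be the union of the $B_y$. Distinct $B_y$ are at least $2^{-n}/3$ apart, so $\C U_n=\bigcup_y\C B_y$, and $U_n$ is regular open, and is clopen if the $B_y$ are. Since $w\in W_{n+1}$, the induction continues.

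Put $Z=X-\bigcup_nU_n$. Then $D\sub Z$, which gives (1). Let $z\in Z$ and $n<\omega$. A sufficiently small neighbourhood of $z$ meets at most one of the disjoint closed sets $D,\C U_0,\dots,\C U_{n-1}$, and $z$ is interior to none of them. So $z\in\C W_n$, and $d(z,U_n)\leq d(z,N_n)\leq2^{-n}$.
\end{proof}

When the dissection is iterated, some points may survive every stage. We deal with them by taking an ultrafilter limit along a branch, a device used by Kremer \cite{Kr} for closure algebras.

\begin{theorem}\label{thm:transfer}
Let $A$ be a tangled closure algebra with an unravelling, and $X$ a dense-in-itself metric space. If $X$ is zero-dimensional, or the unravelling is monotone, then $A$ embeds into $A_X$.
\end{theorem}

\begin{proof}
Put $U_\emptyset=X$. Recursively, partition the open subspace $U_s$ into $Z_s$ and the sets $U_{sn}$ by Lemma \ref{lem:dissect}, with $\varepsilon=2^{-\wt s}$. If $X$ is zero-dimensional, make each $U_{sn}$ clopen in $U_s$.

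Fix a non-principal ultrafilter $\mathcal D$ on $\omega$. A point $y\in X$ either lies in a unique $Z_s$, or else lies in $\bigcap_nU_{\b|n}$ for a unique branch $\b$, when we say that $y$ is \emph{on} $\b$. In the first case put $x(y)=x_s$, and in the second put
$$
x(y)=\{a\in A:\{n:a\in x_{\b|n}\}\in\mathcal D\}.
$$
Each $x(y)$ is an ultrafilter, so $ha=\{y:a\in x(y)\}$ defines a Boolean homomorphism $A\to A_X$. It is injective by U1, as every $Z_s$ is non-empty. From the definition of $x(y)$ we have:
\begin{equation}\label{witness}
\text{if $y\in U_s\cap ha$, then $y\in U_t$ and $a\in x_t$ for some $t\succeq s$.}
\end{equation}

We show first that $h\C a\sub\C ha$. Suppose $\C a\in x_s$ and $z\in Z_s$. By U2, $Z_{sn}\sub ha$ for infinitely many $n$, while $d(z,Z_{sn})\leq2^{-n}+2^{-\wt{sn}}$, which tends to $0$. Hence $\C a\in x_s$ implies $Z_s\sub\C ha$. If now $y\in h\C a$ is on a branch $\b$, it follows that $Z_{\b|n}\sub\C ha$ for infinitely many $n$. Since $d(y,Z_{\b|n})\leq2^{-n}$, we get $y\in\C ha$ in this case too.

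For the reverse inclusion it is enough to show that $hu$ is open whenever $u$ is open. Take $k$ for $u$ as in U3, with $k=0$ if the unravelling is monotone. If $u\in x_s$ and $\wt{sn}>k$, then $u\in x_t$ for all $t\succeq sn$, so $U_{sn}\sub hu$, by \eqref{witness} applied to $-u$. Let $y\in hu$. If $y$ is on a branch $\b$, choose $n\geq k$ with $u\in x_{\b|n}$. Then $U_{\b|(n+1)}$ is a neighbourhood of $y$ included in $hu$. If instead $y\in Z_s$, then
$$
y\in U_s-\bigcup_{n<k}U_{sn}=Z_s\cup\bigcup_{n\geq k}U_{sn}\sub hu.
$$
The displayed set is open, because either $k=0$ or the $U_{sn}$ are closed in $U_s$. Thus $h$ preserves $\C$.

Finally, suppose that $\D$ is untangled and $h\D$ has a non-empty post-fixed point $Y$. List $\D$ as $\delta_0,\delta_1,\dots$ with each member occurring infinitely often, and let $s_0=\emptyset$. If the open set $U_{s_i}$ meets $Y$, then it meets $Y\cap h\delta_i$. So by \eqref{witness} there is an $s_{i+1}\succeq s_i$ such that $U_{s_{i+1}}$ meets $Y$ and $\delta_i\in x_{s_{i+1}}$. Since $\meet\D=0$, the resulting sequence is not eventually constant, and it determines a branch that violates U4. Hence $h$ is an embedding by Lemma \ref{lem:test}.
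\end{proof}

\begin{theorem}\label{thm:main}
Let $X$ be any zero-dimensional dense-in-itself metric space. A countable tangled closure algebra embeds into $A_X$ if, and only if, it is completable. In that case it embeds into $A_U$ for every non-empty open $U\sub X$.
\end{theorem}

\begin{proof}
Necessity holds because $A_X$ is complete, and sufficiency by Lemma \ref{lem:unravel} and Theorem \ref{thm:transfer}. A non-empty open subspace satisfies the same hypotheses as $X$.
\end{proof}

Finite algebras are complete, so this contains \cite[Theorem 4.3]{GH} for these spaces. It also covers countable closure algebras. Each of them embeds into a complete closure algebra \cite{MT}, and there generates a countable completable tangled closure algebra.

\begin{remark}
Theorem \ref{thm:main} holds as well for separable dense-in-themselves metric spaces in which distinct points are separated by clopen sets. Such a space has a compatible totally bounded metric, making the nets in Lemma \ref{lem:dissect} finite. We can then take $U_n=K\cap W_n$, where $K$ is a clopen set that includes $N_n$ and misses $D\cup\{w\}$. Inductively each $U_n$ is clopen, and this was the only use made of zero-dimensionality.
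\qed
\end{remark}

Although the language with the tangle and universal modalities is not compact, it has the following L\"owenheim--Skolem property.

\begin{corollary}
If a countable set of formulas with the tangle and universal modalities is satisfiable in some topological space, then it is satisfiable in every zero-dimensional dense-in-itself metric space.
\end{corollary}

\begin{proof}
Suppose the set is true at a point $x$ of a model on $S$. Apply Theorem \ref{thm:main} to the subalgebra of $A_S$ generated by $\{x\}$ and the values of the variables involved. The resulting embedding $h$ has $ha=1$ iff $a=1$, so it respects the universal modality as well as the other connectives. Under the valuation transferred by $h$, the set is true at each point of $h\{x\}\ne\emptyset$.
\end{proof}

Every finite tangled closure algebra is the powerset algebra of a finite quasi-order, up to isomorphism, and the well-connected ones are those in which the quasi-order is \emph{point-generated}, i.e.\ has $R(x)=S$ for some $x$ \cite[Sections 3, 4]{GH}. So the next result extends the metric cases of \cite[Theorems 4.1 and 4.2]{GH}. The algebras in it may have the cardinality of the continuum.

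\begin{theorem}\label{thm:quasi}
Let $X$ be any dense-in-itself metric space and $(S,R)$ any countable quasi-ordered set. Then $A_S$ embeds into $A_U$ for some non-empty open $U\sub X$. If $(S,R)$ is point-generated, this holds for every such $U$.
\end{theorem}

\begin{proof}
Suppose first that $(S,R)$ is point-generated. Define $f:\omega^{<\omega}\to S$ so that $f(\emptyset)$ is a generating point and $f(s0),f(s1),\dots$ lists the $R$-successors of $f(s)$, each infinitely often. Let $x_s$ be the principal ultrafilter at $f(s)$. Then U1 and U2 hold, and U3 holds with $k=0$. U4 holds because $f$ takes each branch to an endless path. So Theorem \ref{thm:transfer} applies to every non-empty open $U$.

In general, adjoin a new generating point strictly below $S$, as in \cite{GH}, to get a quasi-order $S^*$ and an embedding $h:A_{S^*}\to A_X$. Then $S$ is open in $S^*$, so $U=hS$ is non-empty and open, and $h$ restricts to an embedding between the relativisations $A_S$ and $A_U$.
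\end{proof}

\section{Dissectable Algebras}\label{sec:dissect}

A closure algebra is \emph{dissectable} if, for all $r,s<\omega$, each non-zero open $\a$ can be partitioned into non-zero open elements $\a_1,\dots,\a_r$ and non-zero elements $\b_0,\dots,\b_s$ with
\begin{equation}\label{diss}
\C\a_i-\a_i=\C\b_j=\C\a-(\a_1\lor\cdots\lor\a_r)
\end{equation}
for all $i$ and $j$. It is \emph{totally disconnected} if each non-zero open element can be partitioned into two non-zero open ones. These are the hypotheses under which \cite{GH} embeds the finite algebras. We now show that they do not suffice for Theorem \ref{thm:main}, even if the target is complete and we may relativise it. The alternating sequence $p_k$ below is adapted from \cite[Section 5]{GH}.

\begin{theorem}\label{thm:obstruct}
There is a countable completable tangled closure algebra that does not embed into $A_X$ for any space $X$ in which all countable intersections of clopen sets are open.
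\end{theorem}

\begin{proof}
Let $Y$ consist of a point $\infty$ and the finite chains $Y_n=\{(k,n):k\leq n\}$ for $n<\omega$, each ordered by its first coordinate. A subset of $Y$ is open if it meets each chain in an up-set, and is cofinite if it contains $\infty$. Each $Y_n$ is clopen. Put $p_k=\{(k,n):n\geq k\}$ and $q=\bigcup_kp_{2k}$. Then
\begin{equation}\label{chain}
\{\infty\}\sub\C p_0\quad\text{and}\quad p_k\sub Y_k\cup\C p_{k+1}.
\end{equation}
The set $\{q,-q\}$ is untangled. For if a post-fixed point met some $Y_n$, then its greatest point in $Y_n$ would belong to both $q$ and $-q$; and $\{\infty\}$ is not a post-fixed point either. Let $A$ be the subalgebra of $A_Y$ generated by $\{\infty\}$, $q$, the $p_k$ and the $Y_n$.

Suppose $h:A\to A_X$ is an embedding, with $X$ as stated. Then $O=\bigcap_nh(-Y_n)$ is open, and includes the non-empty set $h\{\infty\}$. By \eqref{chain} and \eqref{open}, $O\cap hp_0\neq\emptyset$ and $O\cap hp_k\sub\C(O\cap hp_{k+1})$ for all $k$. These sets lie alternately in $hq$ and $h(-q)$. Their union is therefore a non-empty post-fixed point for $\{hq,h(-q)\}$, a contradiction.
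\end{proof}

The condition on $X$ holds in all locally connected spaces, hence in every open subspace of $\mathbb R^n$. So the assumption of zero-dimensionality cannot just be omitted from Theorem \ref{thm:main}. We have not determined exactly which countable algebras are representable over the real line.

\begin{example}
Let $X$ be the set of all sequences of natural numbers of length $\omega_1$. As a base take the \emph{cones}, each consisting of the extensions of some sequence of countable length. Countable intersections of open sets are open, so Theorem \ref{thm:obstruct} applies to every open subspace of $X$. Cones are clopen and have proper subcones, so $A_X$ is totally disconnected.

It is also dissectable. A non-empty open set $\a$ is the disjoint union of the maximal cones within it. Let $x$ belong to the one determined by the sequence $t$. If $x$ has an entry from $\{1,\dots,r\}$ after $t$, put $x$ in $\a_i$, where $i$ is the first such entry. If not, put $x$ in $\b_j$ when $1\leq j\leq s$ and $x$ is eventually constant with value $r+j$, and in $\b_0$ in the remaining cases. The $\a_i$ are open. A cone about a point of some $\b_j$ meets all the pieces. So does a cone about a point of $\C\a-\a$, since it includes one of the maximal cones of $\a$. This gives \eqref{diss}.
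\qed
\end{example}

\section{No Simple Axiomatisation}

Every completable algebra satisfies the infinitary rule
\begin{equation}\label{rule}
\text{if }\ a_n\leq\meet_{\g\in\G}\C(\g\land a_{n+1})\ \text{ for all $n<\omega$, then }\ a_0\leq\C^t\G,
\end{equation}
since in a complete extension the join of the $a_n$ is a post-fixed point. This is the argument that underlies the counterexample in \cite{GH}, and \eqref{rule} is the analogue of Shamkanov's well-foundedness condition. We will see that it is not sufficient, by measuring the complexity of completability. Our terminology from descriptive set theory is that of \cite{Ke}.

Treating $\C^t$ as a sequence of finitary operations, the structures of this signature with universe $\omega$ form a Polish space. Let $\mathcal K$ be the set of those that are completable tangled closure algebras.

Let $M$ be a Polish space and $P\sub M\times\omega^\omega$. For $z\in M$, let $H_z$ be the game in which players I and II alternately choose the entries of some $w\in\omega^\omega$, and II wins iff $(z,w)\in P$. The class $\Game\PI$ consists of the sets
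$$
\{z:\text{II has a winning strategy in }H_z\}
$$
for which $P$ is $\PI$. (Dummy moves show that it is immaterial which player is singled out.)

\begin{theorem}\label{thm:complex}
$\mathcal K$ is $\Game\PI$-complete: it belongs to $\Game\PI$, and every $\Game\PI$ subset of $\omega^\omega$ is its inverse image under a continuous map. The values of the map can be taken to be tangled closure algebras satisfying $\C^t\G=\C\meet\G$.
\end{theorem}

To prepare for the proof, fix a $\PI$ set $P\sub\omega^\omega\times\omega^\omega$. We first put $P$ in a standard form (cf.\ \cite[Section 23.A]{Ke}). Write its complement as $\bigcup_k\bigcap_jO_{k,j}$, where $O_{k,0}\supseteq O_{k,1}\supseteq\cdots$ are open and $O_{k,0}$ is the whole space. Given $(z,w)$, let $\ell_k(n)$ be the largest $j\leq n$ such that $O_{k,j}$ includes the basic neighbourhood determined by $z|2n$ and $w|2n$. For $n\geq1$, let $\kappa_z(w|2n)$ be the least $k<n$ with $\ell_k(n)>\ell_k(n-1)$, or $n$ if there is none. Each $\ell_k$ is non-decreasing, and $(z,w)\in P$ iff they are all bounded. Hence
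\begin{equation}\label{normal}
(z,w)\in P\quad\text{iff}\quad\kappa_z(w|2n)\to\infty.
\end{equation}

Next we replace $H_z$ by a game $H'_z$ in which II has finitely many options and can recover from finitely many mistakes. In each round I chooses a natural number and II says \emph{wait}, \emph{stop} or \emph{restart}. Let $V$ be the set of all finite sequences of moves. A sequence $v\in V$ of even length encodes a sequence $w(v)$ of moves in $H_z$, as follows. Discard all rounds up to and including the last restart. What remains is a series of \emph{blocks}, each consisting of some waits followed by a stop, and then possibly an unfinished block of waits. A finished block that begins with the number $m$ and contains $j$ waits contributes the two moves $m,j$ to $w(v)$. Define the \emph{colour} of $v$ by
$$
c_z(v)=\begin{cases}
|v|&\text{if $|v|$ is odd},\\
0&\text{if $v$ is empty or ends with restart},\\
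|w(v)|&\text{if $v$ ends with wait},\\
\kappa_z(w(v))&\text{if $v$ ends with stop}.
\end{cases}
$$
II wins a play of $H'_z$ if the colours of its initial segments tend to infinity. By \eqref{normal}, this happens iff there are finitely many restarts and infinitely many stops, and II wins the encoded play of $H_z$.

Let $\varSigma$ be the compact space of all strategies for II in $H'_z$, i.e.\ all functions from the odd-length members of $V$ to the three replies. Let $W_z$ be the set of $\sigma\in\varSigma$ such that II wins every play that follows $\sigma$ from some round onwards.

\begin{lemma}\label{lem:aux}
\begin{enumerate}[\rm(1)]
\item If II has a winning strategy in $H_z$, then $W_z$ is dense in $\varSigma$.
\item If II has a winning strategy in $H'_z$, then she has one in $H_z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Membership of $W_z$ is unaffected by changing finitely many values, so it is enough to find one member $\sigma$. Let $\tau$ be winning for II in $H_z$. Suppose that II is to move in $H'_z$, that the finished blocks encode $w$, and that the current block began with $m$ and has $j$ waits so far. If $w$ conforms to $\tau$ and $j\leq\tau(wm)$, let $\sigma$ say stop when $j=\tau(wm)$ and wait when $j<\tau(wm)$. In all other cases let it say restart. Once a play has begun to follow $\sigma$ there is at most one further restart, since after a restart the two conditions remain true. So the conditions hold from some round onwards. Then every block is finished and the encoded play conforms to $\tau$. Hence $\sigma\in W_z$.

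(2) Let $\sigma$ be winning in $H'_z$. There is a $v$ conforming to $\sigma$, empty or ending with restart, after which $\sigma$ never restarts whatever I does. Otherwise I could bring about infinitely many restarts. II plays $H_z$ by running $H'_z$ from $v$. To answer a move $m$, she supplies $m$ repeatedly until $\sigma$ says stop, as it must since it is winning, and replies with the number of waits. The resulting play of $H_z$ is the one encoded by a play of $H'_z$ that II wins.
\end{proof}

Now we build an algebra. Let $\varOmega$ be the disjoint union of $\varSigma\times V$ and $\omega$, with the partial order $R$ that relates just the following pairs:
\begin{itemize}
\item $(\sigma,v)R(\sigma,v')$, when $v'$ extends $v$ and the additional moves of II in $v'$ follow $\sigma$;
\item $(\sigma,v)Rn$, for all $n\in\omega$;
\item $nRm$, when $n\geq m$ in $\omega$.
\end{itemize}
Define $c:\varOmega\to\omega$ by putting $c(\sigma,v)=c_z(v)$, and letting $c$ agree on $\omega$ with a fixed function that takes every value infinitely often. Call a subset of $\varOmega$ \emph{small} if it is the union of a finite subset of $\omega$ and finitely many sets $K\times\{v\}$ with $K$ clopen in $\varSigma$. With $\triangle$ denoting symmetric difference, put
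$$
B_z=\{c^{-1}(L)\mathbin\triangle D: L\sub\omega\text{ is finite or cofinite, and $D$ is small}\}.
$$

\begin{lemma}\label{lem:alg}
$B_z$ is a countably infinite tangled closure algebra under the Boolean set operations and $\C^t\G=R^{-1}(\bigcap\G)$.
\end{lemma}

\begin{proof}
The small sets form a countably infinite ring of sets, closed under intersection with each $c^{-1}(L)$. So $B_z$ is a countably infinite Boolean algebra. Let $a=c^{-1}(L)\mathbin\triangle D\in B_z$. If $a$ meets $\omega$, then the least number in $a$ is its $R$-greatest point, and $R^{-1}(a)$ is the complement of a finite subset of $\omega$. If not, then $L=\emptyset$ and $a$ is a finite union of sets $K\times\{v'\}$. In that case $R^{-1}(a)$ is small, since $v'$ has finitely many initial segments $v$, and $(\sigma,v)R(\sigma,v')$ is a clopen condition on $\sigma$. Thus $B_z$ is a closure algebra with $\C=R^{-1}$. In both cases, each point of $a$ is $R$-below a maximal point of $a$.

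Fix holds because $\bigcap\G\sub\g\cap\C^t\G$ for each $\g\in\G$. For Ind, let $u=\I(a\imp\meet_{\g\in\G}\C(\g\land a))$. By \eqref{open}, $u\cap a\sub u\cap\C(\g\cap a)\sub\C(\g\cap u\cap a)$ for each $\g\in\G$. So a maximal point of $u\cap a$ belongs to every member of $\G$, and therefore $u\cap a\sub R^{-1}(\bigcap\G)$.
\end{proof}

\begin{lemma}\label{lem:reduce}
$B_z$ is completable iff II has a winning strategy in $H_z$.
\end{lemma}

\begin{proof}
Suppose II has a winning strategy. The set $S=(W_z\times V)\cup\omega$ is an up-set of $\varOmega$, so $a\mapsto a\cap S$ is a Boolean homomorphism $B_z\to A_S$ preserving $\C$. It is injective by Lemma \ref{lem:aux}(1), because the sections $\{\sigma:(\sigma,v)\in a\}$ are clopen. Let $\D\sub B_z$ be untangled, so that $\bigcap\D=\emptyset$. By Lemma \ref{lem:test}, we need only show that no endless path in $S$ enters every member of $\D$ infinitely often. This will follow if every endless path in $S$ is eventually inside or eventually outside each $a=c^{-1}(L)\mathbin\triangle D\in B_z$.

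That is clear for eventually constant paths, which include all those entering $\omega$. Any other path has terms $(\sigma,v_n)$, where $\sigma\in W_z$ and the $v_n$ are longer and longer initial segments of a play that eventually follows $\sigma$. It eventually avoids $D$, and its colours tend to infinity. So it is eventually inside $a$ if $L$ is cofinite, and eventually outside $a$ if $L$ is finite. Hence $B_z$ embeds into $A_S$.

Conversely, suppose $B_z$ is completable, and take a winning strategy for $\exists$ in $G(B_z)$. Put $g_v=\varSigma\times\{v\}$ and $Q_k=c^{-1}\{k\}$. By the definition of $R$,
\begin{align*}
g_v&\sub\C g_{vm}&&\text{for all $m<\omega$, if $|v|$ is even};\\
g_v&\sub\C(g_{v\,\mathrm{wait}}\cup g_{v\,\mathrm{stop}}\cup g_{v\,\mathrm{restart}})&&\text{if $|v|$ is odd}.
\end{align*}
II plays $H'_z$ while acting as $\forall$ against this strategy, so as to maintain $a_n\sub g_{v_n}$, where $v_n$ consists of the first $n$ moves of $H'_z$. She begins with $b_0=g_\emptyset$. If $n$ is even and I now chooses $m$, she takes $b_{n+1}=g_{v_nm}$. If $n$ is odd, she takes $b_{n+1}$ to be the union of the three sets displayed for $v=v_n$. In every round $n$ she makes $F_n$ contain $Q_n$ and each of the sets $g_v$ making up $b_n$. So for odd $n$ the atom $a_{n+1}$ lies in exactly one of the three sets, and this determines her move in $H'_z$.

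If the colours $c_z(v_n)$ did not tend to infinity, then some $Q_k$ would be recurrent. So would $-Q_k$, as $c_z(v_n)=n$ for odd $n$. Since $\{Q_k,-Q_k\}$ is untangled, $\exists$ would lose. Thus II has a winning strategy in $H'_z$, and Lemma \ref{lem:aux}(2) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
For a structure $A$ with universe $\omega$, code the moves of $G(A)$ by natural numbers. Being a tangled closure algebra is a closed condition on $A$, and the legality of a move depends on only finitely much of $A$ and of the play. Let II win if $A$ is a tangled closure algebra and either $\forall$ is the first to break a rule, or no rule is broken and \eqref{win} fails. This is a $\PI$ condition, so $\mathcal K\in\Game\PI$ by Theorem \ref{thm:game}.

For hardness, take $P$ as above. A member of $B_z$ determines its pair $(L,D)$, since $c^{-1}(L)$ is small only for $L=\emptyset$. The set of all these pairs does not depend on $z$, and a fixed enumeration of it gives a copy of $B_z$ with universe $\omega$. The value of an operation on given pairs depends only on the colours of the finitely many $v$ occurring in their small sets, and each $c_z(v)$ depends on finitely much of $z$. So this copy depends continuously on $z$, and Lemmas \ref{lem:alg} and \ref{lem:reduce} complete the proof.
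\end{proof}

\begin{corollary}
$\mathcal K$ is neither analytic nor co-analytic. Consequently, even among countable algebras, completability is not defined by any countable set of sentences $\forall x_0\forall x_1\cdots\,\varphi$ with $\varphi$ a formula of $L_{\omega_1\omega}$ in the countably many variables $x_n$. In particular, some countable tangled closure algebra satisfies \eqref{rule} and is not completable.
\end{corollary}

\begin{proof}
An analytic subset of $\omega^\omega$ is defined by a closed game in which only the moves of II matter, and a co-analytic one by an open game in which only the moves of I matter. So all such sets are continuous inverse images of $\mathcal K$, and $\mathcal K$ can belong to neither class. On the other hand, the models with universe $\omega$ of countably many sentences of the stated form are a co-analytic set. The equational axioms together with \eqref{rule}, taken for each finite size of $\G$, are such a set of sentences, and they hold throughout $\mathcal K$.
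\end{proof}

\end{document}
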